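\documentclass{amsart}
\usepackage{amssymb}

\title{Galois action on Hopf algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{eg}[thm]{Example}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\GT}{\widehat{GT}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\uHom}{\underline{\Hom}}
\newcommand{\uEnd}{\underline{\End}}
\newcommand{\FP}{\operatorname{FPdim}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\hgt}{\operatorname{ht}}
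\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}

\begin{document}

\begin{abstract}
We prove that the profinite Grothendieck--Teichm\"uller group, and with it the absolute Galois group of $\mathbb Q$, acts on finite-dimensional Hopf algebras and on finite tensor categories over $\overline{\mathbb F}_p$. The action preserves the underlying vector space of a Hopf algebra and the algebra structure of its Drinfeld double. A graded version shows that the representations of Lusztig's quantum group at a root of unity in positive characteristic, together with their tensor products, depend only on the order of the root.
\end{abstract}

\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}
Drinfeld \cite{Dr} found that the absolute Galois group $G_{\mathbb Q}$, through the profinite Grothendieck--Teichm\"uller group $\GT$, changes the associativity and braiding constraints of braided categories. Applied to a quasitriangular Hopf algebra, this operation creates an associator, so its outcome is a priori only a quasi-bialgebra. In characteristic zero, the quantization theory of Etingof and Kazhdan \cite{EK} (see also \cite{EE,Se,PS}) removes associators again. It makes the proalgebraic version of $\GT$ act on formal deformations of commutative or cocommutative Hopf algebras. The maps to be inverted in that theory are invertible because they are so modulo the deformation parameter. A Hopf algebra over a finite field has no such parameter, and to our knowledge it has remained open whether the profinite group acts on these Hopf algebras. We prove that it does.

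An element $\sigma=(\lambda,f)$ of $\GT$ turns a braided category $\cC$ into a braided category $\cC^\sigma$ (Theorem \ref{Drinfeld}). The duality morphisms of $\cC$ need not satisfy the zigzag identities in $\cC^\sigma$. Their defect is the endomorphism $\Lambda$ of Definition \ref{Lambda}. Our first theorem rests on its invertibility.

\medskip
{\bf Theorem A (Theorems \ref{rigid} and \ref{tensor}).}
{\it Let the ground field be $\overline{\mathbb F}_p$.

(1). If $\cC$ is a finite braided tensor category, then $\cC^\sigma$ is rigid.

(2). The group $\GT$ acts on the equivalence classes of finite tensor categories, by $\cC\mapsto\cC^{[\sigma]}$, in such a way that the Drinfeld centres satisfy $Z(\cC^{[\sigma]})\simeq Z(\cC)^\sigma$.}
\medskip

The twist $B^\sigma$ of a Hopf algebra $B$ is introduced in Definition \ref{Bsigma}. Our main theorem is the following, where $D(B)$ is the Drinfeld double.

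\medskip
{\bf Theorem B (Theorem \ref{main}).}
{\it Let $B$ be a finite-dimensional Hopf algebra, with antipode $S$, over an algebraic extension of $\mathbb F_p$. For each $\sigma=(\lambda,f)\in\GT$ there is a Hopf algebra $B^\sigma$ on the same vector space, with antipode $S^\lambda$, and a braided equivalence
$$(\Rep D(B))^\sigma\simeq\Rep D(B^\sigma)$$
which is the identity on vector spaces. This defines an action of $\GT$, hence of $G_{\mathbb Q}$, on the category of such Hopf algebras.}
\medskip

The action does not come from automorphisms of the ground field: it moves Taft algebras defined over $\mathbb F_p$ (Example \ref{Taft}).

The theorem also holds for connected graded braided Hopf algebras, and in that form it answers a second question. Over $\mathbb C$, two roots of unity $q,q'$ of the same order are conjugate under a field automorphism. In characteristic $p$ this is so only when $q'=q^{p^j}$, and one may ask whether the modular representation theory of a quantum group depends on the choice of root. For Hecke algebras of symmetric groups, independence of the choice was conjectured by Mathas \cite[Conjecture 6.38]{Ma} and proved by Brundan and Kleshchev \cite{BK}. For $q$-Schur algebras it follows from \cite{SW}. These proofs use quiver presentations in type $A$. We treat every type, and tensor products as well.

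\medskip
{\bf Theorem C (Theorem \ref{quantum}).}
{\it Let $q,q'$ be roots of unity of the same order in an algebraically closed field of positive characteristic. For Lusztig's quantum group of any semisimple root datum there is an equivalence
$$\Phi:\Rep U_q\longrightarrow\Rep U_{q'}$$
which is the identity on weight spaces and admits natural isomorphisms $\Phi(M)\otimes\Phi(N)\cong\Phi(M\otimes N)$.}
\medskip

There is no restriction on $p$ or on the order of $q$. A parallel statement holds for the doubles of all Nichols algebras of diagonal type (Proposition \ref{Nichols}).

The formulas defining $B^\sigma$ are those of \v Severa \cite{Se}. Our contribution is the invertibility which they require. The defect $\Lambda$ occurs in the actions on tangles and knots of Kassel--Turaev \cite{KT} and Furusho \cite{Fu}. It is automatically invertible in the former and is inverted formally in the latter. Deducing rigidity from a bound on growth is an idea of Etingof and Penneys \cite{EP}, extended by McRae \cite{McR} to abelian pivotal categories. We give a direct argument which needs no pivotal structure. Our use of Lagrangian algebras follows Davydov--M\"uger--Nikshych--Ostrik \cite{DMNO} and Shimizu--Yadav \cite{SY}, and it relies on a theorem of Coulembier--Stroi\'nski--Tubbenhauer \cite{CST}. In the graded case, the perverse sheaves of \cite{BFS,KS} suggest a geometric approach to the action of $G_{\mathbb Q}$, which we do not use.

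In \S\ref{braided} we recall Drinfeld's twisting and prove that it preserves rigidity. Finite tensor categories are treated in \S\ref{ftc}, Hopf algebras in \S\ref{action} and quantum groups in \S\ref{qg}. Appendix \ref{app} supplies the properties of \v Severa's construction that we need.

\section{Twisted braided categories}\label{braided}
The facts about $\GT$ that we use are collected in Theorem \ref{Drinfeld}. Lemma \ref{lax} describes the structures which are unaffected by twisting. The new result of this section is Theorem \ref{rigid}.

\begin{nota}
Put $k=\overline{\mathbb F}_p$. Our terminology for tensor categories is that of \cite{EGNO}. The associator and the braiding of a braided category are written $a:(X\otimes Y)\otimes Z\to X\otimes(Y\otimes Z)$ and $c$, and $c^2$ stands for $c_{Y,X}c_{X,Y}$. In a computation inside one fixed monoidal category we omit its associator.
\end{nota}

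\begin{defn}
A braided category is {\it admissible} if one of the following holds.
\begin{itemize}
\item It is linear over an algebraic extension of $\mathbb F_p$, with finite-dimensional Hom spaces.
\item Its Hom sets are profinite, and composition and tensor product are continuous.
\end{itemize}
Functors between admissible categories are assumed linear, respectively continuous.
\end{defn}

In the first case two automorphisms $x,y$ of an object generate a finite group. So in both cases $f(x,y)$ is defined for every $f$ in the free profinite group $\widehat F_2$.

\begin{thm}[\cite{Dr,Ih}]\label{Drinfeld}
The elements of $\GT$ are pairs $\sigma=(\lambda,f)$, where $\lambda=2r+1\in\widehat{\mathbb Z}^\times$ and $f$ lies in the closed commutator subgroup of $\widehat F_2$. They have the following properties.

(1). For an admissible category $\cC$, the constraints
$$c^\sigma=c\circ(c^2)^r,\qquad a^\sigma=a\circ f\bigl(c^2\otimes1,\ a^{-1}(1\otimes c^2)a\bigr)$$
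define a braided category $\cC^\sigma$ with the same objects, morphisms, tensor product and unit.

(2). Twisting is an action: $\cC^1=\cC$ and $(\cC^\sigma)^{\sigma'}=\cC^{\sigma\sigma'}$.\footnote{The order of the factors depends on conventions and plays no role here.}

(3). The group $G_{\mathbb Q}$ embeds in $\GT$, and $\lambda$ restricts to the cyclotomic character. In particular every $\lambda\in\widehat{\mathbb Z}^\times$ occurs.
\end{thm}

\begin{lem}\label{lax}
A lax braided monoidal functor $F:\cC\to\cC'$ between admissible categories is, with the same structure maps, a lax braided monoidal functor $\cC^\sigma\to\cC'^\sigma$. Commutative algebras and cocommutative coalgebras of $\cC$ remain such in $\cC^\sigma$.
\end{lem}

\begin{proof}
The structure maps $FX\otimes FY\to F(X\otimes Y)$ and $(FX\otimes FY)\otimes FZ\to F((X\otimes Y)\otimes Z)$ commute with pure braids, hence with profinite words in them. This gives the first claim. A commutative algebra is a lax braided functor from the trivial category, and the case of coalgebras is dual.
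\end{proof}

The lemma says nothing about modules over a commutative algebra. These do change under twisting.

\begin{eg}\label{V}
Let $\mathbb F$ be a finite field and let $R$ be $\mathbb F$ or $\mathbb F[[h]]$. Let $\Pi$ be an abelian group with a homomorphism $\hgt:\Pi\to\mathbb Q$ and a bicharacter $\chi:\Pi\times\Pi\to R^\times$. We write $\cV_\chi$ for the category of $\Pi$-graded $R$-modules $X$ such that $\bigoplus_{\hgt\mu\geqslant n}X_\mu$ is finitely generated for every $n$. Its braiding is $x\otimes y\mapsto\chi(\mu,\nu)y\otimes x$ for $x\in X_\mu$, $y\in Y_\nu$. It is admissible. Pure braids commute in it, so $f$ acts trivially and
$$\cV_\chi^\sigma=\cV_{\chi^\sigma},\qquad\chi^\sigma(\mu,\nu)=\chi(\mu,\nu)^{r+1}\chi(\nu,\mu)^r.$$
If $\chi$ is symmetric, then $\chi^\sigma=\chi^\lambda$. In general the identity functor, with tensor structure $\chi^r$, is a braided equivalence between $\cV_{\chi^\sigma}$ and $\cV_{\chi^\lambda}$.
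\end{eg}

\begin{defn}[cf.\ \cite{KT,Fu}]\label{Lambda}
Let $\cC$ be a finite braided tensor category over $k$. For $X\in\cC$, with left dual $(X^*,\ev,\coev)$, put
$$\Lambda_X=(1\otimes\ev)\circ a^\sigma\circ(\coev\otimes1)\in\End(X).$$
This endomorphism is natural in $X$.
\end{defn}

\begin{thm}\label{rigid}
Let $\cC$ be a finite braided tensor category over $k$. Then $\Lambda$ is invertible, and $\cC^\sigma$ is a finite braided tensor category.
\end{thm}

\begin{proof}
We work in $\cD=\cC^\sigma$ and use the notation of Lemma \ref{blocks} below. By its part (1), it suffices to show that every simple object $X$ lies in $\cD_0$. Suppose that $X$ does not, and put $Y=X^*$.

Let $s_1,\dots,s_{n-1}$ be the elementary braidings of $X^{\otimes n}$, acting on $Y\otimes X^{\otimes n}$. For $1\leqslant i\leqslant n$ put
$$\beta_i=s_1s_2\cdots s_{i-1},\qquad v_i=(\ev\otimes1)\beta_i,\qquad e_i=\beta_i^{-1}(e\otimes1)\beta_i,$$
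where $e$ acts on $Y\otimes X$. Since $\one\in\cD_0$, we have $v_ie_i=v_i$, and this is an epimorphism onto $X^{\otimes(n-1)}$.

We claim that $v_je_i=0$ for $j>i$. On $Y\otimes X\otimes X$, naturality and Lemma \ref{blocks}(2) give
$$(\ev\otimes1)s_1(e\otimes1)=(1\otimes\ev)(c_{X,Y}^{-1}\otimes1)(e\otimes1)=(1\otimes\ev)(e\otimes1)(c_{X,Y}^{-1}\otimes1)=0.$$
As $\beta_js_l=s_{l+1}\beta_j$ for $l\leqslant j-2$, we can write $\beta_j\beta_i^{-1}=bs_1b'$ with $b,b'\in\langle s_2,\dots,s_{n-1}\rangle$. The braids $b,b'$ do not involve the first two factors $Y\otimes X$, so the claim follows.

By triangularity, $(v_1,\dots,v_n):Y\otimes X^{\otimes n}\to(X^{\otimes(n-1)})^{\oplus n}$ is an epimorphism. Taking Frobenius--Perron dimensions in $\cC$, we get $\FP(X)^2\geqslant n$ for all $n$. This is absurd.
\end{proof}

It remains to establish the lemma used above.

\begin{lem}\label{blocks}
(1). An object $X$ has a dual in $\cD=\cC^\sigma$ if and only if $\Lambda_X$ is invertible. Such objects form a finite tensor category $\cD_0$, which is a sum of blocks of $\cD$.

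(2). Let $e$ be the natural idempotent projecting onto $\cD_0$. If $X$ is simple and $X\notin\cD_0$, then $(1\otimes\ev)(e\otimes1)=0$ on $X\otimes X^*\otimes X$ in $\cD$.
\end{lem}

\begin{proof}
(1). The maps
\begin{align*}
\Hom(U,X^*)&\to\Hom(U\otimes X,\one),&u&\mapsto\ev(u\otimes1),\\
\End(X)&\to\Hom(\one,X\otimes X^*),&u&\mapsto(u\otimes1)\coev
\end{align*}
are bijective, and they involve no associator. If $\Lambda_X$ is invertible, then $\ev$ and $(\Lambda_X^{-1}\otimes1)\coev$ satisfy one zigzag identity in $\cD$. The other zigzag $z\in\End(X^*)$ then satisfies $\ev(z\otimes1)=\ev$, so $z=1$. Conversely, a dual of $X$ in $\cD$ can be identified with $(X^*,\ev)$ by the first bijection. Its coevaluation is $(u\otimes1)\coev$ for some $u$ by the second, and $u\Lambda_X=1$.

Since $\Lambda$ is natural, $\cD_0$ is a sum of blocks. The dualizable objects of a braided category contain $\one$ and are closed under tensor products and duals. So $\cD_0$ is a finite tensor category.

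(2). The functor $\otimes$ is that of $\cC$, so $P\otimes M$ is projective whenever $P$ is. Thus $\cD$ is an exact left module category over $\cD_0$. Let $\uHom$ denote its internal Hom. By duality in $\cD_0$, the sum of the other blocks is stable under $\cD_0$. Hence $M\mapsto e(M\otimes X^*)$ is a module functor $\cD\to\cD_0$, and $1\otimes\ev$ induces a morphism of module functors
$$t_M:e(M\otimes X^*)\longrightarrow\uHom(X,M).$$
We must show that $t_X=0$.

The image of $t$ is a module functor on an exact module category, so it is exact \cite[Proposition 7.6.9]{EGNO}. Its left adjoint is a module functor $U\mapsto U\otimes X'$, so the image is $\uHom(X',-)$. Applying $\Hom(\one,-)$ gives an inclusion $\Hom(X',-)\subset\Hom(X,-)$, so $X'$ is a quotient of $X$. Therefore either $t=0$ or $t$ is an epimorphism.

For a projective $P\in\cD_0$, duality in $\cC$ gives
$$\dim\Hom(P,\uHom(X,X))=\dim\Hom(P\otimes X,X)=\dim\Hom(P,X\otimes X^*).$$
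So the source and target of $t_X$ have equal length, and in the second case $t_X$ is injective. But $t_X\circ\coev$ is adjoint to $\Lambda_X$, which is zero because $X$ is simple and lies outside $\cD_0$. Hence $t=0$.
\end{proof}

\section{Twisted Hopf algebras}
We first twist finite tensor categories by way of their centres (\S\ref{ftc}). In \S\ref{action} we show that a fibre functor survives the twisting, which gives the action on Hopf algebras. Its effect on quantum groups is computed in \S\ref{qg}.

\subsection{Finite tensor categories}\label{ftc}
A finite tensor category is determined by its centre together with one commutative algebra. We twist both to obtain Theorem \ref{tensor}. In this subsection the ground field is $k$.

\begin{defn}
A finite braided tensor category $\cD$ is {\it non-degenerate} if every {\it transparent} object, that is, every $X$ with $c^2=1$ on all $X\otimes Y$, is a direct sum of copies of $\one$. A {\it Lagrangian algebra} in such a category is a commutative algebra $A$ with no left ideals other than $0$ and $A$, and with $\FP(A)^2=\FP(\cD)$. We write $\cD_A$ for the category of left $A$-modules.
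\end{defn}

\begin{eg}\label{centre}
Let $\cC$ be a finite tensor category and let $I$ be right adjoint to the forgetful functor $Z(\cC)\to\cC$. Then $Z(\cC)$ is non-degenerate \cite{Sh} of dimension $\FP(\cC)^2$ \cite[Theorem 7.16.6]{EGNO}. The algebra $I(\one)$ is commutative of dimension $\FP(\cC)$, and $Z(\cC)_{I(\one)}\simeq\cC$ \cite[Proposition 6.1]{BN}. So $I(\one)$ is Lagrangian.
\end{eg}

We shall use the following result twice.

\begin{thm}[\cite{CST}]\label{simple}
If a non-zero algebra in a finite tensor category has no two-sided ideals other than $0$ and itself, then its modules form an indecomposable exact module category.
\end{thm}

\begin{thm}\label{tensor}
For a finite tensor category $\cC$, put $\cC^{[\sigma]}=(Z(\cC)^\sigma)_{I(\one)}$. This is a finite tensor category of the same Frobenius--Perron dimension as $\cC$, and the free module functor induces a braided equivalence $Z(\cC)^\sigma\simeq Z(\cC^{[\sigma]})$. Moreover $\cC^{[1]}\simeq\cC$ and $(\cC^{[\sigma]})^{[\sigma']}\simeq\cC^{[\sigma\sigma']}$.
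\end{thm}

\begin{proof}
By Theorem \ref{rigid}, $Z(\cC)^\sigma$ is a finite braided tensor category. Its double braiding is $(c^2)^\lambda$ with $\lambda$ invertible, so it is non-degenerate. By Lemma \ref{lax}, $I(\one)$ is a commutative algebra in it. Ideals and dimensions do not depend on the associator, so this algebra is Lagrangian. Proposition \ref{Lagrangian} below gives the first assertions. It also identifies $I(\one)$ with the algebra of Example \ref{centre} for $\cC^{[\sigma]}$. The last assertions therefore follow from Example \ref{centre} and Theorem \ref{Drinfeld}(2).
\end{proof}

The next statement is known (see \cite{DMNO,SY}). We include its short proof.

\begin{prop}\label{Lagrangian}
Let $A$ be a Lagrangian algebra in a non-degenerate category $\cD$. Then $\cA=\cD_A$ is a finite tensor category of dimension $\FP(A)$. The functor $G(X)=A\otimes X$ lifts to a braided equivalence $\cD\to Z(\cA)$ which sends $A$ to $I(\one)$.
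\end{prop}

\begin{proof}
By Theorem \ref{simple} and \cite[\S7.11]{EGNO}, the $A$-bimodules form a finite tensor category. A left module $M$ is a bimodule by means of $c_{M,A}$. These bimodules are exactly the subquotients of the objects $G(X)$. So they form a tensor subcategory $\cA$, and $G:\cD\to\cA$ is a surjective tensor functor. Its right adjoint sends the unit to $A$. Hence $\FP(\cA)=\FP(\cD)/\FP(A)$ by \cite[Lemma 6.2.4]{EGNO}.

The maps $c_{X,M}$ lift $G$ to a braided functor $\widetilde G:\cD\to Z(\cA)$. Let $\mathcal E$ consist of the subquotients of its values, and let $T:\mathcal E\to\cD$ be its right adjoint. The isomorphism $T(\one)\otimes X\to T\widetilde G(X)$ is adjoint to the counit tensored with $1$, so it is invariant under the double braiding. Thus $T(\one)$ is transparent. As $\Hom(\one,T(\one))=k$, we get $T(\one)=\one$. So
$$\FP(\mathcal E)=\FP(\cD)=\FP(Z(\cA)),$$
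and $\widetilde G$ is an equivalence by \cite[Propositions 6.3.3 and 6.3.4]{EGNO}. It sends $A$ to $I(\one)$ by uniqueness of adjoints.
\end{proof}

\subsection{Action on Hopf algebras}\label{action}
The twist of a Hopf algebra is given in Definition \ref{Bsigma}, and its properties in Theorem \ref{main}. The essential step is Proposition \ref{invertible}.

\begin{nota}
We consider a Hopf algebra $B$ in a category $\cV$ in one of two situations.
\begin{itemize}
\item[(F)] $\cV$ is the category of finite-dimensional vector spaces over an algebraic extension $R$ of $\mathbb F_p$.
\item[(G)] $\cV=\cV_\chi$ as in Example \ref{V}, and $B$ is {\it connected}: it is free over $R$, and is the sum of $R\cdot1$ and of components of negative height.
\end{itemize}
The antipode $S$ is bijective in both cases. Let $\tau$ be the braiding of $\cV$. Let $\cO(B)$ be the category of left Yetter--Drinfeld modules over $B$ in $\cV$. In terms of actions $\rho$ and coactions $\delta$, its braiding is
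\begin{equation}\label{YD}
c_{Y,X}=(\rho_X\otimes1)(1\otimes\tau)(\delta_Y\otimes1).
\end{equation}
It is admissible, and in case (F) it is $\Rep D(B)=Z(\Rep B)$. We recall three standard facts (cf.\ \cite[Chapter 3]{HS}).
\begin{itemize}
\item The functor $F:\cO(B)\to\cV$ of $B$-coinvariants is lax braided monoidal. We denote its structure map by $\varphi$.
\item For $V\in\cV$, the cofree comodule $\nabla V=B\otimes V$ has a Yetter--Drinfeld structure such that $\varepsilon\otimes1$ induces $\Hom(X,\nabla V)=\Hom(X/B_+X,V)$, where $B_+=\ker\varepsilon$. This makes $\nabla$ lax braided monoidal. The commutative algebra $(A,m,\eta)=\nabla\one$ is $B$ with the adjoint action.
\item For every comodule $X$ there are inverse isomorphisms
\begin{equation}\label{coinv}
\varepsilon\otimes1:F(A\otimes X)\to X,\qquad(S\otimes1)\delta:X\to F(A\otimes X).
\end{equation}
\end{itemize}
\end{nota}

Fix $\sigma$ and put $\cD=\cO(B)^\sigma$. By Lemma \ref{lax}, $F:\cD\to\cV^\sigma$ and $\nabla:\cV^\sigma\to\cD$ are lax braided, and $A$ is a commutative algebra in $\cD$. {\it From now on, formulas use the braidings and associators of $\cD$ and $\cV^\sigma$.}

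Put $\omega(X)=F(A\otimes X)$. By \eqref{coinv} we identify $\omega(X)$ with the module underlying $X$. For $X,Y\in\cD$ and a left $A$-module $M$ in $\cD$, define
\begin{align*}
J_{X,Y}&=F\bigl((m\otimes1\otimes1)(1\otimes c_{X,A}\otimes1)\bigr)\varphi:\ \omega(X)\otimes\omega(Y)\to\omega(X\otimes Y),\\
\gamma_{X,M}&=F(1\otimes\mathrm{act})\varphi:\ F(X\otimes A)\otimes F(M)\to F(X\otimes M).
\end{align*}
The map $J$ makes $\omega$ lax monoidal. By naturality of $c$,
\begin{equation}\label{Jgamma}
J_{X,Y}=F(c_{X,A}\otimes1)\circ\gamma_{X,A\otimes Y}\circ\bigl(F(c_{X,A}^{-1})\otimes1\bigr).
\end{equation}
So $J_{X,Y}$ and $\gamma_{X,A\otimes Y}$ are both invertible by Proposition \ref{invertible} below.

\begin{defn}\label{Bsigma}
The {\it twist} $B^\sigma$ is the object $\omega(A)=F(A\otimes A)$ of $\cV^\sigma$, with product $\omega(m)J_{A,A}$, unit $F(\eta\otimes\eta)$, coproduct $\gamma_{A,A\otimes A}^{-1}F(1\otimes\eta\otimes1)$ and counit $F(m)$.
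\end{defn}

\begin{thm}\label{main}
In each of the cases (F) and (G) the following hold.

(1). $B^\sigma$ is a Hopf algebra in $\cV^\sigma$ on the same module as $B$, with antipode $S^\lambda$. A Hopf algebra map $B\to B'$ is also a Hopf algebra map $B^\sigma\to B'^\sigma$.

(2). $B^1=B$ and $(B^\sigma)^{\sigma'}=B^{\sigma\sigma'}$.

(3). There is a braided equivalence $\Omega_{B,\sigma}:\cO(B)^\sigma\to\cO(B^\sigma)$ which is the identity on underlying modules. In case (F), $D(B)$ and $D(B^\sigma)$ are therefore isomorphic algebras with conjugate coproducts.

(4). The primitive elements of $B$ and of $B^\sigma$ form isomorphic graded modules.
\end{thm}

\begin{proof}
(1). By Proposition \ref{Severa}(1), $B^\sigma$ is a Hopf algebra whose antipode is $F$ applied to the braiding of $A\otimes A$. For the untwisted braiding this map is $S$, by \eqref{YD} and \eqref{coinv}. Twisting raises it to the power $\lambda$.

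A Hopf algebra map induces maps between the tensor powers of the two algebras $A$. These preserve coinvariants and commute with products, units and braids, hence with the twisted constraints. So they respect Definition \ref{Bsigma}.

(2) and (3). Proposition \ref{Severa}(2),(3) gives a braided functor $\Omega_{B,\sigma}$ lifting $\omega$, which carries the pair $(A,F)$ for $B$ to the corresponding pair for $B^\sigma$. By Lemma \ref{lax} it is also a braided functor
$$\cO(B)^{\sigma\sigma'}\to\cO(B^\sigma)^{\sigma'}$$
with the same property. Both the twist and the functor $\Omega$ are defined in terms of the braided category and the pair $(A,F)$ alone. So we get isomorphisms
$$B^{\sigma\sigma'}\cong(B^\sigma)^{\sigma'},\qquad\Omega_{B,\sigma\sigma'}\cong\Omega_{B^\sigma,\sigma'}\circ\Omega_{B,\sigma}.$$
They are given by the map $\kappa$ of \eqref{kappa}, so they are identities on underlying modules. For $\sigma=1$ the construction returns $B$ and the identity functor, by Proposition \ref{Severa}(4). This proves (2), and shows that $\Omega_{B^\sigma,\sigma^{-1}}$ is inverse to $\Omega_{B,\sigma}$.

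(4). The primitive elements of $B$ are identified with $F(A/\one)$. The functor $\Omega_{B,\sigma}$ is exact and respects $A$ and $F$.
\end{proof}

We now prove the invertibility on which the construction depends.

\begin{prop}\label{invertible}
The map $J_{X,Y}$ is invertible for all $X,Y\in\cD$.
\end{prop}

\begin{proof}[Proof in case (F)]
We may extend scalars to $k$. Then $A$ is the algebra of Example \ref{centre} for $\Rep B$. By Theorem \ref{tensor}, $\cA=\cD_A$ is a finite tensor category of dimension $d=\dim B$, and $G(X)=A\otimes X$ identifies $\cD$ with $Z(\cA)$.

{\it Step 1: a second algebra.} The functor $F$ is represented by $C=B$, with the regular action and the adjoint coaction. The map $\varphi$ is induced by the coproduct of $B$, which makes $C$ a cocommutative coalgebra in $\cO(B)$, hence in $\cD$. A subcoalgebra of $C$ in $\cD$ is a left ideal and a left coideal of $B$, so it is $0$ or $C$. Therefore the dual $C^\vee$ of $C$ in $\cD$ is a commutative algebra with no non-trivial two-sided ideals.

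Put $L=G(C^\vee)$, an algebra in $\cA$. For $M\in\cA$ we have
$$F(M)=\Hom_\cA(G(C),M)=\Hom_L(L,M\otimes L),$$
where $\Hom_L$ refers to right $L$-modules in $\cA$. Under this identification $J$ is the composition $x\otimes y\mapsto(1\otimes y)x$. We have $\End_L(L)=\Hom_\cA(\one,L)=F(A)=k$. So it suffices to show that every right $L$-module is a direct sum of copies of $L$.

Note that $\FP(L)=d$. Also $L$ is projective in $\cA$. Indeed, an $A$-module $M$ is a direct summand of $A\otimes M$ as a comodule, so it is an injective comodule. Thus $F$ is exact on $\cA$, and $G(C)$ and its dual $L$ are projective.

{\it Step 2: a semisimple module category.} Let $\overline L$ be a simple quotient algebra of $L$ in $\cA$, and let $\cN$ be its category of right modules. By Theorem \ref{simple}, $\cN$ is an indecomposable exact $\cA$-module category. Let $z_M:L\otimes M\to M\otimes L$ be the half-braiding of $L$. For $N\in\cN$ put
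$$\ell_N:\ L\otimes N\xrightarrow{z_N}N\otimes L\longrightarrow N.$$
Since $L$ is commutative in $Z(\cA)$, this is a morphism in $\cN$ and a left action of $L$. It is natural in $N$, and
\begin{equation}\label{ell}
\ell_{M\otimes N}=(1\otimes\ell_N)(z_M\otimes1)\qquad(M\in\cA).
\end{equation}
The unit of $L$ splits $\ell_N$. The object $L\otimes N$ is projective, because $L$ is projective and $\cN$ is exact. So every $N$ is projective, and $\cN$ is semisimple.

{\it Step 3: there is one simple object.} Let $N_1,\dots,N_n$ be the simple objects of $\cN$. The actions $\ell$ give an algebra map
$$\pi:L\longrightarrow\prod_{i=1}^n\uEnd(N_i).$$
Its kernel $K$ acts by zero on all of $\cN$. By \eqref{ell}, the composite
$$K\otimes M\xrightarrow{z_M}M\otimes L\longrightarrow M\otimes\uEnd(N_i)=\uHom(N_i,M\otimes N_i)$$
vanishes for all $M$ and $i$. So $z_M(K\otimes M)\subset M\otimes K$, with equality by dimensions. Thus $K$ is a proper ideal of $L$ in $Z(\cA)\simeq\cD$, and $K=0$.

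Let $\varrho=\sum_X\FP(X)[P_X]$, where $X$ runs over the simple objects of $\cA$ and $P_X$ is the projective cover. The matrix of $\varrho$ on the Grothendieck group of $\cN$ has the entries $\FP\uHom(N_i,N_j)$, which are all positive. Since $\varrho^2=d\varrho$ \cite[Proposition 6.1.11]{EGNO}, the Perron--Frobenius theorem shows that this matrix has rank one and trace $d$. So the target of $\pi$ has dimension $d$, and $\pi$ is an isomorphism.

Now $\Hom_\cA(\one,L)=k$ forces $n=1$ and $L=\uEnd(N_1)$. By \cite[Theorem 7.10.1]{EGNO}, the category of right $L$-modules is equivalent to $\cN$, with $L$ corresponding to $N_1$. This is what Step 1 required.
\end{proof}

\begin{proof}[Proof in case (G)]
By \eqref{Jgamma}, it is enough to show that $\gamma_{X,M}$ is invertible for every left $A$-module $M$ in $\cD$.

First let $M=\nabla V$. The lax structures and the monoidal isomorphism $V\cong F\nabla V$ give maps
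$$\theta_{U,V}:F(X\otimes\nabla U)\otimes V\longrightarrow F(X\otimes\nabla(U\otimes V))$$
such that
$$\theta_{U,\one}=1,\qquad\theta_{U\otimes V,W}(\theta_{U,V}\otimes1)=\theta_{U,V\otimes W}.$$
Suppose that $V$ is free of rank one, and let $W$ be its inverse. Then $\theta_{U\otimes V,W}$ has a right inverse. The same identity with $(U\otimes V,W,V)$ in place of $(U,V,W)$ gives it a left inverse. So it is invertible, and hence so is $\theta_{U,V}$. In particular $\gamma_{X,\nabla V}=\theta_{\one,V}$ is invertible. By \eqref{coinv} both of its sides are right exact in $V$, so it is invertible for every finitely generated $V$.

For a general $M\neq0$, let $V$ be the part of $M$ of greatest height. The projection $M\to V$ induces a morphism $M\to\nabla V$. It is $A$-linear: the two maps $A\otimes M\to\nabla V$ to be compared are determined by their components of greatest height, where both are the identity of $V$. For the same reason, the comodule map
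$$\nabla V=A\otimes V\longrightarrow A\otimes M\longrightarrow M$$
is a section. So we have an exact sequence of $A$-modules
$$0\to M^1\to M\to\nabla V\to0$$
which splits as a sequence of comodules. It remains exact under the source and the target of $\gamma_{X,-}$. Hence, in any given weight, $\gamma_{X,M}$ is invertible if $\gamma_{X,M^1}$ is. Repeating this gives modules $M^j$ whose greatest heights tend to $-\infty$. In a given weight, both sides of $\gamma_{X,M^j}$ vanish for large $j$.
\end{proof}

\begin{eg}\label{Taft}
Consider case (F). If $B$ is commutative, then $B$ acts trivially on $A$, so pure braids act trivially on the powers of $A$ and $B^\sigma=B$.

Let $T_q$ be the Taft algebra of dimension $n^2$, where $q$ has order $n$. The construction respects gradings. So $T_q^\sigma$ is a graded Hopf algebra whose components have dimension $n$ in degrees $0,\dots,n-1$, and whose component of degree $0$ is the cyclic group algebra of order $n$. Its degree one part is generated over this group algebra by a skew-primitive element. The self-braiding of that element is read off from the square of the antipode, so it is $q^\lambda$ by Theorem \ref{main}(1). Hence
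$$T_q^\sigma\cong T_{q^\lambda}.$$
Taft algebras with distinct parameters are not isomorphic, and all of them are defined over $\mathbb F_p$ when $p\equiv1\pmod n$.
\end{eg}

\subsection{Quantum groups}\label{qg}
We identify the twists of Nichols algebras in Proposition \ref{Nichols} and those of Lusztig's divided power algebras in Lemma \ref{divided}. The latter leads to Theorem \ref{quantum}.

\begin{prop}\label{Nichols}
In Example \ref{V} let $R=\mathbb F$, and let $V$ be a graded vector space concentrated in height $-1$. Let $B_\chi$ be the Nichols algebra of $V$ in $\cV_\chi$. Then $B_\chi^\sigma\cong B_{\chi^\sigma}$. Consequently, for every $\lambda\in\widehat{\mathbb Z}^\times$ there is an equivalence $\cO(B_\chi)\simeq\cO(B_{\chi^\lambda})$ which is the identity on graded vector spaces and preserves tensor products up to natural isomorphism.
\end{prop}

\begin{proof}
By Theorem \ref{main}(4), the primitive elements of $B_\chi^\sigma$ are exactly those of height $-1$. So they generate a copy of $B_{\chi^\sigma}$, and $\dim(B_{\chi^\sigma})_\mu\leqslant\dim(B_\chi)_\mu$ for all $\mu$. The same argument for $\sigma^{-1}$ gives equality, whence the first claim. The second follows from Theorem \ref{main}(3), Example \ref{V} and Theorem \ref{Drinfeld}(3).
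\end{proof}

\begin{nota}
Fix a semisimple root datum, with weight lattice $\Pi$ and simple roots $\alpha_i$ of height $1$. Let $(\ ,\ )$ be the invariant rational form on $\Pi$ for which the short roots of each simple factor have square length $2$. Let $\mathbf f$ and $\dot{\mathbf U}$ be Lusztig's divided power forms over $\mathbb Z[v^{\pm1}]$ of the half quantum group and of the modified quantum group \cite{Lu}. For a non-zero element $q$ of a field, $\Rep U_q$ denotes the category of finite-dimensional unital modules over the specialization of $\dot{\mathbf U}$ at $v=q$.
\end{nota}

\begin{thm}\label{quantum}
Let $q,q'$ be roots of unity of the same order in an algebraically closed field of characteristic $p>0$. There is an equivalence $\Phi:\Rep U_q\to\Rep U_{q'}$ which is the identity on $\Pi$-graded vector spaces, together with natural isomorphisms $\Phi(M)\otimes\Phi(N)\cong\Phi(M\otimes N)$.
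\end{thm}

The isomorphisms are not claimed to respect associativity. The theorem shows that Ext groups, characters of simple and tilting modules, decompositions of tensor products and thick tensor ideals all depend only on $p$ and the order of $q$.

\begin{proof}
If $q^4=1$ or $q^6=1$, then $q'=q^{\pm1}$. For $q'=q^{-1}$, the bar involution gives $\Phi$ and the quasi-$R$-matrix gives the isomorphisms \cite[4.1.2 and 24.1.6]{Lu}. Assume now that $q^4\neq1$ and $q^6\neq1$. Choose $\sigma=(\lambda,f)$ with $q^\lambda=q'$.

Choose an integer $n>0$ with $n(\Pi,\Pi)\subset\mathbb Z$, and a finite field $\mathbb F$ containing an $n$-th root $s_0$ of $q$. Put
$$R=\mathbb F[[h]],\quad K=\mathbb F((h)),\quad s=s_0(1+h),\quad t=s^n,\quad\chi(\mu,\nu)=s^{n(\mu,\nu)}.$$
Then $t$ and $t'=t^\lambda$ reduce to $q$ and $q'$ modulo $h$, and neither is a root of unity. Let $B_t=R\otimes\mathbf f$ be the specialization at $v=t$, with generators in the weights $-\alpha_i$. It is a connected Hopf algebra in $\cV_\chi$. Define $B_{t'}$ in $\cV_{\chi^\lambda}$ likewise. By Theorem \ref{main} and Lemma \ref{divided} below, we have a braided equivalence
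$$\Omega:\cO(B_t)^\sigma\longrightarrow\cO(B_{t'})$$
which is the identity on graded $R$-modules.

Over $K$, finite-dimensional Yetter--Drinfeld modules over $K\otimes B_t$ are the objects of $\Rep U_t$, in the usual way. The generators of $B_t$ act as the $\mathsf F_i$. The component of the coaction in weight $-\alpha_i$ is $\mathsf E_i$ times a unit of $R$ on each weight space. The two tensor products agree up to the order of the factors.

Call a unital $R\otimes\dot{\mathbf U}$-module a {\it lattice} if it is free of finite rank over $R$. By Lemma \ref{divided}(1), a lattice is stable under the coaction of $B_t$. So the lattices form a full subcategory of $\cO(B_t)$, closed under tensor products. We describe it in terms which $\Omega$ preserves.
\begin{itemize}
\item The Weyl lattice $V(\mu)$ is the unique $R$-free object of $\cO(B_t)$ which has the Weyl character of highest weight $\mu$ and is generated by its component of weight $\mu$. Indeed, such an object is $B_t\cdot x$ for a highest weight vector $x$ of the Weyl module over $K$.
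\item The lattices are the $R$-free quotients in $\cO(B_t)$ of finite direct sums of objects $V(\mu)\otimes V(\nu)$. Every lattice is such a quotient, because each weight vector of an integrable module lies in the image of some $V(\mu)\otimes V(\nu)$ \cite[23.3.10 and 31.2.7]{Lu}. Conversely, an $R$-free quotient of a lattice is its image under a morphism of $\Rep U_t$, so it is a lattice.
\end{itemize}
Therefore $\Omega$ restricts to an equivalence between the lattices for $t$ and those for $t'$.

Let $\Sigma\subset\Pi$ be a finite saturated set of weights. The modules with weights in $\Sigma$ are the modules over the generalized Schur algebra $\mathbf S(\Sigma)$. This algebra is free of finite rank over the ground ring and commutes with base change (\cite[\S29.2]{Lu}, \cite{Do}). So $\mathbf S_t(\Sigma)$ is itself a lattice, and it is the endomorphism algebra of the forgetful functor on lattices with weights in $\Sigma$. Hence $\Omega$ induces isomorphisms of $R$-algebras
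$$\mathbf S_t(\Sigma)\cong\mathbf S_{t'}(\Sigma).$$
They fix the weight idempotents and are compatible with enlarging $\Sigma$. In the same way, the tensor structure of $\Omega$ is given by compatible invertible elements of the algebras $\mathbf S_t(\Sigma)\otimes\mathbf S_t(\Sigma)$, which conjugate one coproduct into the other. Reducing these data modulo $h$ and extending scalars proves the theorem.
\end{proof}

The following lemma, in the notation of the above proof, completes the argument.

\begin{lem}\label{divided}
(1). $K\otimes B_t$ is a Nichols algebra, and the graded dual $B_t^*$ is generated over $R$ by its part of height $1$. The same holds for $B_{t'}$.

(2). $B_t^\sigma\cong B_{t'}$.
\end{lem}

\begin{proof}
(1). The ordered monomials in divided powers $x_\beta^{(j)}$ of root vectors form an $R$-basis of $B_t$ \cite[\S41.1]{Lu}. They are orthogonal for Lusztig's form. Their norms are products of the factors $\prod_{l=1}^j(1-t_\beta^{-2l})^{-1}$, where $t_\beta=t^{(\beta,\beta)/2}$ \cite[38.2.3 and 1.4.4]{Lu}. So the form is non-degenerate over $K$, which gives the first claim.

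The form identifies $B_t^*$ with a subalgebra of $K\otimes B_t$. As $q^4\neq1$ and $q^6\neq1$, the elements $1-t_\beta^{-2}$, $[2]_t$ and $[3]_t$ are units of $R$. So this subalgebra is spanned by the ordered monomials in ordinary powers of the $x_\beta$. For the same reason, Lusztig's braid operators preserve the $R$-algebra generated by the $\mathsf E_i$, the $\mathsf F_i$ and the Cartan generators. By its triangular decomposition, each $x_\beta$ is a polynomial over $R$ in the simple root vectors.

(2). By (1), all primitive elements of $\mathbb F\otimes B_t$ have height $-1$. Twisting commutes with reduction modulo $h$, so by Theorem \ref{main}(4) the same holds for $\mathbb F\otimes B_t^\sigma$. By Nakayama's lemma, $(B_t^\sigma)^*$ is generated over $R$ by its part of height $1$. Hence $K\otimes(B_t^\sigma)^*$ surjects onto the Nichols algebra $K\otimes B_{t'}^*$, by a Hopf algebra map which identifies the two $R$-modules of generators. The graded dimensions agree, so this map is an isomorphism. By (1) it carries $(B_t^\sigma)^*$ onto $B_{t'}^*$.
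\end{proof}

In the examples computed here, the isomorphism class of $B^\sigma$ depends only on $\lambda$. We close with two questions.

\begin{prob}
What is the kernel of the action of $G_{\mathbb Q}$ on the isomorphism classes of finite-dimensional Hopf algebras over $\overline{\mathbb F}_p$?
\end{prob}

\begin{prob}
The centres of $\cC$ and $\cC^{[\sigma]}$ have the same Grothendieck ring. Is this also true of $\cC$ and $\cC^{[\sigma]}$ themselves?
\end{prob}

\appendix
\section{\v Severa's construction}\label{app}
We keep the notation of \S\ref{action}, write $H=B^\sigma$, and let $\tau$ be the braiding of $\cV^\sigma$. Let $A_H$ and $F_H$ be the analogues of $A$ and $F$ for $H$. Part (1) below is \v Severa's theorem. A dual form of part (2) is indicated in \cite[Remark 5]{Se}.

\begin{prop}\label{Severa}
(1). $H$ is a Hopf algebra with antipode $S_H=F(c_{A,A})$.

(2). The monoidal functor $(\omega,J)$ lifts to a braided monoidal functor $\Omega:\cD\to\cO(H)$.

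(3). $\Omega(A)=A_H$ as algebras, and $\iota_Z=F(\eta\otimes1):F(Z)\to\omega(Z)$ is a monoidal isomorphism $F\cong F_H\Omega$.

(4). If $\sigma=1$, then $H=B$ and $\Omega$ is the identity.
\end{prop}

\begin{proof}
(1). Let $A$ be a commutative algebra and $F$ a lax braided functor such that $\one\to F(A)$ and all the maps $\gamma_{X,A\otimes Y}$ are invertible. Then \cite[Theorem 1]{Se}, read in the opposite categories, states that the formulas of Definition \ref{Bsigma} define a Hopf algebra with antipode $F(c_{A,A})$. See also \cite{PS}.

(2) and (3). {\it The coaction.} Put
$$g_X=\gamma_{A,A\otimes X}:H\otimes\omega(X)\to F(A\otimes A\otimes X),\qquad u_X=F(1\otimes\eta\otimes1),$$
and $\delta_X=g_X^{-1}u_X$. This is counital because $(\varepsilon\otimes1)g_X^{-1}=F(m\otimes1)$. It is coassociative because both iterates, followed by the isomorphism $g_{A\otimes X}(1\otimes g_X)$, insert two units between $A$ and $X$.

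Regard $X\mapsto H\otimes\omega(X)$ and $X\mapsto F(A\otimes A\otimes X)$ as lax monoidal functors by means of the algebras $H$ and $A\otimes A$. Then $u$ is monoidal. So is $g$. Indeed, since $F$ is lax braided, the two maps to be compared come from two morphisms out of $A_1A_2A_3XA_4A_5A_6Y$, where the $A_i$ are copies of $A$. Each is a positive permutation braid followed by multiplication inside the brackets, with respective targets
$$(A_1A_4)(A_2A_3A_5A_6)XY\quad\text{and}\quad(A_1A_4)(A_2A_5A_3A_6)XY.$$
They differ by one crossing of $A_3$ with $A_5$, so they agree by commutativity. Thus $\omega$ is a monoidal functor to $H$-comodules.

{\it Coinvariants.} The coinvariants of $\omega(Z)$ form the equalizer of $F(1\otimes\eta\otimes1)$ and $F(\eta\otimes1\otimes1)$. As $\eta$ is split over $R$ and $F$ is left exact, this equalizer is $\iota_Z$. The map $\iota$ is monoidal by the definition of $J$. Commutativity of $A$ gives $F(m\otimes1)J_{A,Y}=\varepsilon\otimes1$. So the map $\kappa=J_{A,Y}^{-1}\iota_{A\otimes Y}$ takes coinvariant values and satisfies $(\varepsilon\otimes1)\kappa=1$. By \eqref{coinv} for $H$,
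\begin{equation}\label{kappa}
\kappa=(S_H\otimes1)\delta_Y:\ \omega(Y)\to H\otimes\omega(Y).
\end{equation}

{\it The action.} Put $\tilde c=J^{-1}\omega(c)J$. We have
$$J_{Z,X}(\iota_Z\otimes1)=F(c_{Z,A}\otimes1)\varphi,\qquad J_{X,Z}(1\otimes\iota_Z)=\varphi.$$
Since $F$ is braided, it follows that $\tilde c_{Z,X}(\iota_Z\otimes1)=\tau(\iota_Z\otimes1)$. For $Z=A\otimes Y$ the hexagon turns this into
$$(\tilde c_{A,X}\otimes1)(1\otimes\tilde c_{Y,X})(\kappa\otimes1)=(\tau\otimes1)(1\otimes\tau)(\kappa\otimes1).$$
Apply $\bigl((\varepsilon\otimes1)\tilde c_{A,X}^{-1}\bigr)\otimes1$ and use \eqref{kappa}. We obtain
\begin{equation}\label{ctilde}
\tilde c_{Y,X}=(\rho_X\otimes1)(1\otimes\tau)(\delta_Y\otimes1),\qquad\rho_X:=(\varepsilon\otimes1)\tilde c_{A,X}^{-1}\tau(S_H\otimes1).
\end{equation}
Taking $Y=A$ shows that $\rho_X=(1\otimes\varepsilon)\tilde c_{A,X}$.

Naturality of $c$ with respect to $m$ and $\eta$, together with one hexagon, shows that $\rho_X$ is an action of $H$. The other hexagon and \eqref{ctilde} show that $\rho_{X\otimes X'}$ is the diagonal action. The map $\tilde c_{A,X}$ is $H$-colinear, and this identity, composed with the counit on the last factor, is the Yetter--Drinfeld condition for $\omega(X)$. So $\omega$ lifts to a monoidal functor $\Omega$, which is braided by \eqref{ctilde} and \eqref{YD}.

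Finally, $\Omega(A)$ is $H$ with its own product and the regular coaction. It is commutative for the braiding \eqref{ctilde}, and this forces its action to be the adjoint one. So $\Omega(A)=A_H$.

(4). Let $\sigma=1$. The counit $\varepsilon:A\to R$ is multiplicative and $B$-linear, so $J$ is the identity under \eqref{coinv}. Hence $H=B$ as augmented algebras, $\tilde c=c$ and $S_H=S$. The map $\kappa$ becomes the inclusion $F(A\otimes Y)\subset A\otimes Y$. Comparing \eqref{coinv} with \eqref{kappa} shows that the coactions, and in particular the coproducts, are the original ones. So are the actions $(1\otimes\varepsilon)c_{A,X}$.
\end{proof}

\begin{thebibliography}{DMNO}

\bibitem[BFS]{BFS} R. Bezrukavnikov, M. Finkelberg and V. Schechtman, {\it Factorizable sheaves and quantum groups}, Lecture Notes in Math. 1691, Springer, 1998.

\bibitem[BN]{BN} A. Brugui\`eres and S. Natale, {\it Exact sequences of tensor categories}, Int. Math. Res. Not. (2011), 5644--5705.

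\bibitem[BK]{BK} J. Brundan and A. Kleshchev, {\it Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. 178 (2009), 451--484.

\bibitem[CST]{CST} K. Coulembier, M. Stroi\'nski and D. Tubbenhauer, {\it Simple algebras and exact module categories}, arXiv:2501.06629.

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, {\it The Witt group of non-degenerate braided fusion categories}, J. Reine Angew. Math. 677 (2013), 135--177.

\bibitem[Do]{Do} S. Doty, {\it Presenting generalized $q$-Schur algebras}, Represent. Theory 7 (2003), 196--213.

\bibitem[Dr]{Dr} V. G. Drinfeld, {\it On quasitriangular quasi-Hopf algebras and on a group that is closely connected with $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$}, Leningrad Math. J. 2 (1991), 829--860.

\bibitem[EE]{EE} B. Enriquez and P. Etingof, {\it On the invertibility of quantization functors}, J. Algebra 289 (2005), 321--345.

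\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, {\it Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

\bibitem[EK]{EK} P. Etingof and D. Kazhdan, {\it Quantization of Lie bialgebras, II}, Selecta Math. 4 (1998), 213--231.

\bibitem[EP]{EP} P. Etingof and D. Penneys, {\it Rigidity of non-negligible objects of moderate growth in braided categories}, arXiv:2412.17681.

\bibitem[Fu]{Fu} H. Furusho, {\it Galois action on knots I: Action of the absolute Galois group}, arXiv:1211.5469.

\bibitem[HS]{HS} I. Heckenberger and H.-J. Schneider, {\it Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[Ih]{Ih} Y. Ihara, {\it On the embedding of $\mathrm{Gal}(\overline{\mathbb Q}/\mathbb Q)$ into $\widehat{GT}$}, London Math. Soc. Lecture Note Ser. 200, Cambridge Univ. Press, 1994, 289--321.

\bibitem[KS]{KS} M. Kapranov and V. Schechtman, {\it Shuffle algebras and perverse sheaves}, Pure Appl. Math. Q. 16 (2020), 573--657.

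\bibitem[KT]{KT} C. Kassel and V. Turaev, {\it Chord diagram invariants of tangles and graphs}, Duke Math. J. 92 (1998), 497--552.

\bibitem[Lu]{Lu} G. Lusztig, {\it Introduction to quantum groups}, Progr. Math. 110, Birkh\"auser, 1993.

\bibitem[Ma]{Ma} A. Mathas, {\it Iwahori--Hecke algebras and Schur algebras of the symmetric group}, Univ. Lecture Ser. 15, Amer. Math. Soc., 1999.

\bibitem[McR]{McR} R. McRae, {\it Rigidity for pivotal braided r-categories of moderate growth and applications to vertex operator algebras}, arXiv:2611.17732.

\bibitem[PS]{PS} J. Pulmann and P. \v Severa, {\it Quantization of Poisson Hopf algebras}, arXiv:1906.10616.

\bibitem[Se]{Se} P. \v Severa, {\it Quantization of Lie bialgebras revisited}, arXiv:1401.6164.

\bibitem[Sh]{Sh} K. Shimizu, {\it Non-degeneracy conditions for braided finite tensor categories}, Adv. Math. 355 (2019), 106778.

\bibitem[SY]{SY} K. Shimizu and H. Yadav, {\it Lagrangian algebras and Brauer--Picard groupoids of finite tensor categories}, arXiv:2611.40776.

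\bibitem[SW]{SW} C. Stroppel and B. Webster, {\it Quiver Schur algebras and $q$-Fock space}, arXiv:1110.1115.

\end{thebibliography}

\end{document}
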